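\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\fb}{\bar f}
\newcommand{\f}{\varphi}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\begin{document}

\title{Lower bound theorems for $d$-polytopes with $3d$ or more vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every $k$, the least number of $k$-faces of a $d$-polytope with $n$ vertices when $3d\le n\le 4d-4$. The answer was previously known for $n\le 3d-1$. Among polytopes with at least $d+3$ facets, the minimum is always attained by one of two truncations of a triplex, as Pineda-Villavicencio and Wang conjectured. One of these has $d+3$ facets and the other has $d+4$.

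We also prove a lower bound for $d$-polytopes with at least $d+3$ facets and any number of vertices. It contains the known bounds for $2d+1\le n\le 3d-1$, and it is tight for large $k$ in ranges of $n$ that extend to order $d^{3/2}$.
\end{abstract}

\maketitle

\section{Introduction}

All our polytopes are convex and are considered up to combinatorial equivalence. We write $f_k(P)$ for the number of $k$-faces of $P$, $T(d)$ for the $d$-simplex, and $[a\ldots b]$ for the integers from $a$ to $b$. A vertex of a $d$-polytope is \emph{simple} if it lies in exactly $d$ facets. To \emph{truncate} a face is to cut it off with a hyperplane that strictly separates its vertices from all the others.

The least number of $k$-faces of a $d$-polytope with $d+m\le 2d$ vertices is
\[
\theta_k(d+m,d):=\binom{d+1}{k+1}+\binom{d}{k+1}-\binom{d+1-m}{k+1}.
\]
This was conjectured by Gr\"unbaum \cite[Sec.~10.2]{Gru03} and proved by Xue \cite{Xue21}. The value is attained by the \emph{$(m,d-m)$-triplex}, the $(d-m)$-fold pyramid over $T(1)\times T(m-1)$.

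The $d$-polytopes with $d+2$ facets are known explicitly (Lemma~\ref{lem:mcm}), so beyond $2d$ vertices the problem concerns those with at least $d+3$ facets. Let $J(m,d)$ be the $(m,d-m)$-triplex with one simple vertex truncated, where $m\in[2\ldots d]$. Pineda-Villavicencio \cite[Prob.~8.7.11]{Pin24} conjectured that $J(m,d)$ minimises every $f_k$ among such polytopes with $2d+m-1$ vertices. This was proved for $2d+1$ vertices by Pineda-Villavicencio and Yost \cite{PinYos22} and by Xue \cite{Xue24}, and for $2d+2$ vertices by Pineda-Villavicencio, Tritama, Wang, and Yost \cite{PTWY26}. Pineda-Villavicencio and Wang \cite{PinWan25} then settled the whole range, up to $3d-1$ vertices.

The paper \cite{PinWan25} also proposes two candidates with $3d+\ell$ vertices, for $\ell\in[0\ldots d-4]$. The first, which we call $E(\ell,d)$, arises from the $(\ell+4,d-\ell-4)$-triplex by truncating an edge with two simple vertices. The second, $D(\ell,d)$, arises from $J(\ell+2,d)$ by truncating a simple vertex. They have $d+3$ and $d+4$ facets, respectively, and for $k\ge1$,
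\begin{align*}
f_k(E(\ell,d))&=\binom{d+1}{k+1}+2\binom{d}{k+1}+\binom{d-1}{k+1}-\binom{d-3-\ell}{k+1}-\binom{2}{k+1},\\
f_k(D(\ell,d))&=\binom{d+1}{k+1}+3\binom{d}{k+1}-\binom{d-1-\ell}{k+1}.
\end{align*}
In this notation, the conjecture announced in \cite[Sec.~1]{PinWan25} is the following.

\begin{conjecture}\label{conj}
Let $d\ge5$ and $\ell\in[0\ldots d-4]$. Among the $d$-polytopes with $3d+\ell$ vertices and at least $d+3$ facets, each $f_k$ is minimised by $E(\ell,d)$ or by $D(\ell,d)$.
\end{conjecture}

Our main theorem proves the conjecture. It also says, for a given polytope, which of the two candidates bounds all of its face numbers at once.

\begin{theorem}\label{thm:main}
Let $d\ge4$ and $\ell\in[0\ldots d-4]$, and let $P$ be a $d$-polytope with $3d+\ell$ vertices and at least $d+3$ facets.
\begin{enumerate}[{\rm (i)}]
\item If $P$ has exactly $d+3$ facets, or if every two facets of $P$ intersect, then $f_k(P)\ge f_k(E(\ell,d))$ for all $k$.
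\item If $P$ has at least $d+4$ facets, two of which are disjoint, then $f_k(P)\ge f_k(D(\ell,d))$ for all $k$.
\end{enumerate}
\end{theorem}

Together with the earlier results and Lemma~\ref{lem:mcm}, this gives the least number of $k$-faces of a $d$-polytope with $n$ vertices for all $k$ and all $n\le 4d-4$. Both candidates are needed, because
\[
f_k(D(\ell,d))-f_k(E(\ell,d))=\binom{d-1}{k}+\binom{1}{k}-\binom{d-2-\ell}{k}-\binom{d-3-\ell}{k}.
\]
This difference is positive for $k=d-2$, and it is negative for $k=1$ when $2\ell<d-5$. In the latter case every minimiser in Conjecture~\ref{conj} has at least $d+4$ facets. By contrast, the minimisers with between $2d+1$ and $3d-1$ vertices have exactly $d+3$ facets \cite{PinWan25}.

Our second theorem goes beyond any fixed multiple of $d$ vertices.

\begin{theorem}\label{thm:general}
Let $d\ge3$, $a\in[1\ldots d-1]$, $\ell\in[0\ldots d-a]$, and $n=(a+1)d-\binom a2+\ell$.
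\begin{enumerate}[{\rm (i)}]
\item If a $d$-polytope $P$ has at least $n$ vertices and at least $d+3$ facets, then, for $k\in[1\ldots d-1]$,
\[
f_k(P)\ge\binom{d}{k+1}+\sum_{i=0}^{a}\binom{d+1-i}{k+1}-\binom{d+1-a-\ell}{k+1}.
\]
\item If $a\ge2$ and $\ell\le d-\binom{a+1}{2}$, then some $d$-polytope with $n$ vertices and $d+3$ facets attains this bound for every $k\ge d+1-a-\ell$.
\end{enumerate}
\end{theorem}

The case $a=1$ of Part (i) is the inequality of \cite{PinWan25}, and the case $a=1$, $\ell=2$ is that of \cite{PTWY26}. For more than $4d-4$ vertices, we do not determine the minimum outside the range of Part (ii). Nor do we classify the cases of equality.

The proofs do not use the earlier lower bound theorems. We partition the vertices of a polytope and count the faces that meet more than one class. This extends Xue's count of the faces through a small set of vertices \cite[Prop.~3.1]{Xue21}. The recursion is modelled on the usual inductive proof of the Kruskal--Katona theorem, a theorem that Wegner \cite{Weg84} extended to semilattices with the diamond property; see also \cite{Nev06}.

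\section{Polytopes with $d+2$ facets and face polynomials}

For a $d$-polytope $P$, put $f(P):=\sum_{k=0}^d f_k(P)t^k$, where $f_d(P)=1$, and $\fb(P):=f(P)-1$. More generally, the \emph{count} of a family of nonempty faces is the sum of $t^{\dim G}$ over its members $G$. We write $g\succeq h$ if $g-h$ has nonnegative coefficients in $t$. As with $h$-vectors, we compute in the variable $x:=1+t$, and we set $\ang a:=1+x+\dots+x^{a-1}$. Then $f(T(d))=\ang{d+1}$, the polynomial $f$ is multiplicative on products, and a pyramid over $P$ has polynomial $xf(P)+1$.

\begin{lemma}[{\cite[Sec.~3]{McM71}}]\label{lem:mcm}
A $d$-polytope with $d+2$ facets is a $p$-fold pyramid over $T(a)\times T(b)$, where $1\le a\le b$, $p\ge0$, and $a+b+p=d$.
\end{lemma}

We call $a$ the \emph{width} of this polytope, and we allow width $0$ for a simplex. Its polynomial is
\begin{equation}\label{eq:product}
x^p\ang{a+1}\ang{b+1}+\ang p=\ang{d+1}+\sum_{i=1}^{a}\left(x^{d-i}+\dots+x^{p+i}\right),
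\end{equation}
whose largest coefficient in $x$ is $a+1$. Each facet arises by lowering one of $a,b,p$ by one. If $a\ge2$, then every two facets are \emph{adjacent}, that is, they meet in a $(d-2)$-face.

\subsection{Rows and staircases}
Fix $d$. A \emph{row of start $i$} is a sum $x^{d-i}+x^{d-i-1}+\dots+x^e$ with $1\le e\le d-i$, and it is \emph{full} if $e=1$. Given a sequence of starts, list the terms of the corresponding full rows, one row after another, each in order of decreasing degree. Here any start greater than $d-1$ is read as $d-1$. The sum of the first $r$ terms of the list is a \emph{staircase}. We need three:
\[
\begin{array}{ll}
\kappa_d(r), &\text{with starts } 0,1,2,3,4,\ldots;\\
\lambda_d(r),&\text{with starts } 0,1,1,2,3,\ldots;\\
\alpha_d(r), &\text{with starts } 0,1,1,1,1,\ldots.
\end{array}
\]
Viewed in dimension $d$, the rows of $\kappa_{d-1}(r)$ have starts $1,2,3,\ldots$, and those of $\lambda_{d-1}(r)$ have starts $1,2,2,3,\ldots$.

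Truncating a face $T(a-1)$ whose vertices are simple replaces it by a facet $T(a-1)\times T(d-a)$. This increases $f$ by
\begin{equation}\label{eq:truncate}
x\ang a\ang{d-a}=\sum_{i=1}^a\bigl(\ang{d+1-i}-\ang i\bigr).
\end{equation}
With $n=3d+\ell$, equations \eqref{eq:product} and \eqref{eq:truncate} give
\begin{equation}\label{eq:candidates}
\fb(E(\ell,d))+x=\lambda_d(n),\qquad \fb(D(\ell,d))=\alpha_d(n-1).
\end{equation}

For $g\in\mathbb Z[x]$, let $H_j(g)$ be the sum of the coefficients of $x^i$ with $i>j$, and let $L_j(g)$ be the sum of those with $i\le j$. Then
\begin{equation}\label{eq:abel}
g=g|_{x=1}+t\sum_{j\ge0}H_j(g)x^j.
\end{equation}

\textbf{Whenever $j\in[1\ldots d-2]$ is fixed, we put $s:=d-1-j\ge1$.} A row is \emph{long} if it has a term of degree at most $j$, and \emph{short} otherwise. A short row contributes all its terms to $H_j$. A long row of start $i$ contributes $\max(s+1-i,0)$ to $H_j$. It contributes at most $j$ to $L_j$, and at most $j-1$ if it is not full. In a staircase, the long rows come first.

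Put $S_q:=\sum_{i=0}^q\max(s+1-i,0)$. Then $q+1$ long rows contribute to $H_j$ the amount
\begin{equation}\label{eq:starts}
\begin{cases}
S_q,&\text{if their starts are } 0,1,\ldots,q;\\
S_q-1-\min(q,s),&\text{if their starts are } 1,2,\ldots,q+1;\\
S_q+\min(q-1,s),&\text{if their starts are } 0,1,1,2,\ldots,q-1\quad(q\ge1).
\end{cases}
\end{equation}
For $q=1$ the last line refers to the starts $0,1$, and for $q=3$ its value is $4s$. That line is also a lower bound for any collection of at least $q+1$ long rows whose starts include $0,1,1$ and have no gaps. In all the sums below, the starts of the long rows have no gaps.

\begin{lemma}\label{lem:compare}
Let $d\ge2$ and let $h$ be a staircase with $c+1$ rows. Let $g\in\mathbb Z[x]$ have degree $d$ and positive leading coefficient, and agree with $h$ at $x=0$ and $x=1$. For $j\in[1\ldots d-2]$, let $q$ be the number of rows of start at most $s$ among the first $c$ rows of $h$. Suppose that, for each $j$, either $L_j(g)\le qj$, or $H_j(g)$ is at least what the first $q+1$ rows of $h$ would contribute if they were long. Then $g\succeq h$.
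\end{lemma}

\begin{proof}
The first $q$ rows of $h$ are full, so $L_j(h)\ge qj$. Only the first $q+1$ rows can contribute to $H_j(h)$. Since $H_j+L_j$ takes the same value on $g$ and $h$, either alternative gives $H_j(g)\ge H_j(h)$. The hypotheses on $g$ give the same inequality for $j=0$ and $j=d-1$. Now use \eqref{eq:abel}.
\end{proof}

Note that $q\le c$, and that $q\ge1$ unless $c=0$. We mostly apply the lemma to a sum of rows, possibly with further summands that satisfy $L_j\le0$. \textbf{We may then assume that there are at least $q+1$ long rows}, since otherwise the first alternative holds.

If $3d-1\le n\le4d-4$, then $\lambda_d(n)$ has four rows and $q=3$. For $g+x$ as in the lemma, the inequality $g+x\succeq\lambda_d(n)$ therefore follows once we know that, for each $j$,
\begin{equation}\label{eq:test}
H_j(g)\ge4s\quad\text{or}\quad L_j(g)\le3j-1.
\end{equation}
The second alternative holds when $g$ has at most three long rows and at most two full rows. Three further inequalities between staircases are proved in Lemma~\ref{lem:arith}.

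\section{Lower bounds for vertex partitions and auxiliary results}

We use the following elementary properties of a $d$-polytope $P$; see \cite{Gru03,Zie95} for background.
\begin{enumerate}
\item[(P1)] The vertices strictly on one side of a hyperplane induce a connected graph. In particular, so do the vertices outside a face.
\item[(P2)] If a vertex $v$ lies outside a face $G$, then some facet contains $G$ and misses $v$.
\item[(P3)] Let $Q\subseteq G$ be nonempty proper faces. A \emph{lift} of $Q$ is a face of dimension $\dim Q+1$ that meets $G$ exactly in $Q$. The lifts are the vertices of the quotient $P/Q$ outside $G/Q$. So a lift exists, and there are at least two if $\dim G\le d-2$. If there are two, then by (P1) some face of dimension $\dim Q+2$ meets $G$ exactly in $Q$.
\item[(P4)] Order the vertices by a generic linear function. A vertex with two higher neighbours is the lowest vertex of a $2$-face, by (P1) in its vertex figure. The same holds with the order reversed.
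\item[(P5)] If more than $c(d-\dim G)$ vertices of a set $R$ lie outside a face $G$, then some facet containing $G$ misses at least $c+1$ vertices of $R$. Indeed, some step $G'\subset G''$ of a maximal chain from $G$ to $P$ adds at least $c+1$ vertices of $R$, and by (P2) some facet meets $G''$ exactly in $G'$.
\end{enumerate}

Throughout this section, $\Pi$ is a partition of the vertices of a $d$-polytope $P$ into $r+1$ nonempty classes. A vertex that forms a class by itself is a \emph{singleton}. A face is \emph{mixed} if it meets at least two classes. Define
\[
\f(P)=\f_\Pi(P):=r+\text{the count of the mixed faces}.
\]
For a face $F$, we define $\f(F)$ using the induced partition. Two examples matter most. If every vertex is a singleton, then $\f(P)=\fb(P)$. If the vertices of a proper subset $R$ are singletons and the rest form one class, then $\f(P)$ counts the faces that meet $R$. When $R$ is the set of vertices outside a facet $F$, this count is $f(P)-f(F)$, and for $d\ge2$ every facet other than $F$ is mixed.

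\begin{lemma}\label{lem:step}
Let $F$ be a facet that misses exactly $u$ classes, and let $\Pi_F$ be the partition obtained by uniting the classes that meet $F$. Then
\begin{enumerate}[{\rm (i)}]
\item $\f(P)\succeq\f(F)+\f_{\Pi_F}(P)$;
\item $\f(P)\succeq x\f(F)+ux$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A face that is mixed for $\Pi_F$ is mixed for $\Pi$ and does not lie in $F$.

(ii) Choose one lift of each mixed face of $F$. These lifts are distinct mixed faces of dimension at least two, with count $t(\f(F)-r+u)$. By (P1) and (P3), the edges not in $F$ form a connected spanning graph, so at least $r$ of them are mixed. Hence $\f(P)-\f(F)\succeq u+rt+t(\f(F)-r+u)=t\f(F)+ux$.
\end{proof}

\begin{proposition}\label{prop:basic}
For $d\ge1$, we have $\f(P)\succeq\kappa_d(r)$.
\end{proposition}

\begin{proof}
We use induction on $d$ and $r$; the cases $d=1$ and $r=0$ are clear. Otherwise, let $\kappa_d(r)$ have $c+1$ rows. There is a mixed edge, and hence a mixed facet $F$, which misses $u<r$ classes. If $u\le c$, use Lemma~\ref{lem:step}(ii) and Lemma~\ref{lem:arith}(i). If $u\ge c+1$, use Lemma~\ref{lem:step}(i) and Lemma~\ref{lem:arith}(ii).
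\end{proof}

\begin{corollary}\label{cor:outside}
Let $d\ge2$ and $r\ge1$, and let $G$ be a facet of $P$. The mixed faces not contained in $G$ have count $\succeq x^d-x^{\max(d-r,1)}$.
\end{corollary}

\begin{proof}
If $G$ misses a class, then Lemma~\ref{lem:step}(i) and Proposition~\ref{prop:basic} bound the count below by $x^d-1$. If not, Lemma~\ref{lem:step}(ii) bounds it below by $t\kappa_{d-1}(r)$. Either bound suffices.
\end{proof}

The next two lemmas improve Proposition~\ref{prop:basic} when there are many mixed facets.

\begin{lemma}\label{lem:onerow}
Let $d\ge3$ and $r\in[2\ldots d]$. Suppose that at most two classes have more than one vertex and that at least $d+2$ facets are mixed. Then
\[
\f(P)\succeq\kappa_d(r)+x^{d-1}-x^{\min(d+1-r,\,d-2)}.
\]
For $r\ge3$, the right-hand side equals $\kappa_d(r-1)+x^{d-1}$.
\end{lemma}

\begin{proof}
\textbf{Suppose that a mixed facet misses $u\ge2$ classes.} Then $r\ge3$, and $\f(P)\succeq g:=\kappa_d(u)+\kappa_{d-1}(r-u)$ by Lemma~\ref{lem:step}(i). If either of the two rows of $g$ is long, then $H_j(g)\ge s+2$. So Lemma~\ref{lem:compare} gives $g-x^{d-1}\succeq\kappa_d(r-1)$.

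\textbf{Assume that each mixed facet misses at most one class.} Take a singleton $w$. By (P1) some mixed edge avoids $w$, and so by (P2) some mixed facet $F$ avoids $w$. The faces through $w$ have count $\succeq x^d$, and $x^d+\f(F)\succeq x^d+\kappa_{d-1}(r-1)=\kappa_d(r)$.

If a second mixed facet $F'$ avoids $w$, apply Corollary~\ref{cor:outside} to $F'$ and a facet of $F'$ that contains $F\cap F'$. This gives further mixed faces with count $\succeq x^{d-1}-x^{\max(d-r,1)}$, which is enough.

Otherwise $w$ lies in at least $d+1$ facets, so its vertex figure has at least $d+1$ vertices. By Proposition~\ref{prop:basic}, the faces through $w$ have count
\[
\succeq1+t\left(\ang d+x^{d-2}\right)=x^d+x^{d-1}-x^{d-2}.
\]
This settles $r\le3$. Let $r\ge4$, and let $F'\ne F$ be a mixed facet. By (P1) and (P2), $F'$ has a mixed facet that avoids $w$. The other facet of $P$ through this ridge is mixed and avoids $w$, so it is $F$. Thus $F$ has at least $d+1$ mixed facets, and induction on $d$ gives $\f(F)\succeq\kappa_{d-1}(r-2)+x^{d-2}$. Adding the faces through $w$ finishes the proof.
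\end{proof}

When every vertex is a singleton, the following lemma reduces to inequalities from \cite{PinWan25,PWY25}. We shall need it with one large class.

\begin{lemma}\label{lem:morerows}
Let $d\ge2$ and $r\in[d+1\ldots3d-2]$. Suppose that at most one class has more than one vertex and that at least $d+3$ facets are mixed. Then $\f(P)\succeq\kappa_d(r-1)+x^{d-1}$.
\end{lemma}

\begin{proof}
If $d=2$ or $r=d+1$, this is Proposition~\ref{prop:basic}. We use induction on $d$ and assume that $d\ge3$ and $r\ge d+2$. The staircase $\kappa_d(r-1)$ has $c+1$ rows, where $c=1$ if $r\le2d$ and $c=2$ otherwise. Choose a mixed facet $F$ that misses the largest possible number $u$ of classes. A mixed edge avoids at least $r-2>c(d-1)$ singletons, so $u\ge c+1$ by (P5).

We first show that
\begin{equation}\label{eq:extra}
\f(P)\succeq\f(F)+\kappa_d(u)+X,
\end{equation}
where $X=0$ if $u>d$, and otherwise $X=x^{d-1}-x^e$ with
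\[
e=\min(d+1-u,\,d-2)\quad\text{or}\quad e=\max(d-1-r+u,\,1).
\]
For $u>d$, use Lemma~\ref{lem:step}(i). Let $u\le d$. If at least $d+2$ facets are mixed for $\Pi_F$, then Lemma~\ref{lem:onerow} gives the first value of $e$. If not, some mixed facet $F'\ne F$ lies within the united class. By the choice of $u$, it meets the same $r-u+1$ classes as $F$. Its mixed faces not in $F$ were not counted in Lemma~\ref{lem:step}(i). Corollary~\ref{cor:outside}, applied to a facet of $F'$ containing $F\cap F'$, gives the second value of $e$.

\textbf{Suppose that $u\ge c+2$.} Put $g:=\kappa_d(u)+\kappa_{d-1}(r-u)+X$, and let the two staircases have $q_1$ and $q_2$ long rows. By Lemma~\ref{lem:compare}, applied to $g-x^{d-1}$, it suffices to show that $H_j(g)\ge S_q+1$ when $q\le c$ and $q_1+q_2\ge q+1$. We use \eqref{eq:starts}.
\begin{itemize}
\item If $q_1=0$, then $H_j(g)\ge u+S_q-1-q\ge S_q+1$.
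\item If $q_2=0$, then $H_j(g)\ge S_q+r-u\ge S_q+1$.
\item If $q_1=1$ and $q_2\ge1$, then the long rows contribute at least $S_q$. When $u>d$, the short second row of $\kappa_d(u)$ adds at least one. When $u\le d$, we have $e\le j$, so $X$ adds one.
\item If $q_1\ge2$ and $q_2\ge1$, then the starts include $0,1,1$. Use the last line of \eqref{eq:starts} with $q=2$.
\end{itemize}

\textbf{Assume that $u=c+1$.} Each mixed facet $F'\ne F$ shares at least $r-2c-2\ge d-2$ singletons with $F$. If all these facets are adjacent to $F$, then $F$ has at least $d+2$ mixed facets. Since $d\le r-u\le3d-5$, induction gives $\f(F)\succeq\kappa_{d-1}(r-1-u)+x^{d-2}$. As $u\le d$ and $e\le d-2$, the result follows from \eqref{eq:extra} and Lemma~\ref{lem:arith}(ii).

It remains to treat a mixed facet $F'$ for which $G:=F\cap F'$ has dimension at most $d-3$. We refine the proof of Lemma~\ref{lem:step}(ii). Let $G'$ be a facet of $F'$ containing $G$, and choose the lifts of the faces of $G$ inside $G'$. Then no face of $F'$ outside $G'$ is a chosen lift. By Corollary~\ref{cor:outside}, the mixed faces of $F'$ outside $G'$ have count $\succeq x^{d-1}-x$, and we add those of dimension at least two.

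For the edges, note that each vertex of $G$ lies on at least two edges of $F'$ that leave $F$, by (P3). Deleting one such edge at each of $d-2$ singletons of $G$ keeps the spanning graph connected. So at least $r+d-2$ mixed edges are not in $F$, and $d-2$ is the coefficient of $t$ in $x^{d-1}-x$. Altogether,
\[
\f(P)\succeq x\kappa_{d-1}(r-1-c)+(c+1)x+x^{d-1}-x,
\]
and Lemma~\ref{lem:arith}(i) completes the proof.
\end{proof}

A different improvement is available when no facet is disjoint from a given one.

\begin{lemma}\label{lem:meets}
Let $d\ge3$, and let $F$ be a facet of $P$ that meets every facet and misses exactly $r\in[d-1\ldots3d-4]$ vertices. Then $f(P)-f(F)+x\succeq\kappa_d(r+1)$.
\end{lemma}

\begin{proof}
Say that a $2$-face \emph{isolates} a set $R$ if it contains exactly one vertex of $R$. Every nonempty set $R$ of vertices outside $F$ is isolated by some $2$-face. To see this, take a generic linear function for which the vertices of $F$ are the highest, and let $v$ be the highest vertex of $R$. If $v$ had only one higher neighbour, then a facet through $v$ avoiding that neighbour would have $v$ as its highest vertex, and so it would miss $F$. Hence (P4) gives the required $2$-face.

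Write $N_P(R)$ for the count of the faces of $P$ that meet $R$. Let $R$ be any set of $r\in[d-1\ldots3d-4]$ vertices that is isolated by a $2$-face $Z$. We prove by induction on $d$ and $r$ that $N_P(R)+x\succeq\kappa_d(r+1)$ under either of the following hypotheses:
\begin{enumerate}[(a)]
\item every nonempty subset of $R$ is isolated by a $2$-face;
\item every facet containing $Z$ misses at most $d-1$ vertices of $R$.
\end{enumerate}

For $r=d-1$ this is Proposition~\ref{prop:basic}. Let $r\ge d$. Then $\kappa_d(r+1)$ has $c+1$ rows, where $c=1$ if $r\le2d-2$ and $c=2$ otherwise. Choose a facet $K\supseteq Z$ that misses the largest possible number $u$ of vertices of $R$. Since $r-1>c(d-2)$, we have $u\ge c+1$ by (P5). Moreover,
\[
N_P(R)\succeq N_P(R\setminus K)+N_K(R\cap K).
\]
By Proposition~\ref{prop:basic}, the two summands are $\succeq\kappa_d(u)$ and $\succeq\kappa_{d-1}(r-u)$.

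If $u\ge d-1$, then $N_P(R\setminus K)+x\succeq\kappa_d(u+1)$. This is clear for $u=d-1$. For $u\ge d$, hypothesis (a) must hold, and induction applies. If instead $u\le d-2$ and $r-u\ge d-2$, then $R\cap K$ satisfies (b) in $K$ and $r-u\le3d-7$. Induction then gives $N_K(R\cap K)+x\succeq\kappa_{d-1}(r-u+1)$. In both cases Lemma~\ref{lem:arith}(ii) yields the result.

Finally, let $u\le d-2$ and $r-u\le d-3$. Then $\kappa_d(r+1)$ consists of the full row of start $0$ and the first $r+1-d$ terms of $\kappa_{d-1}(r-u)$. The other $d-1-u$ terms of $\kappa_{d-1}(r-u)$ have distinct degrees, all at least two. Together with $x$, they dominate the terms $x^{d-u},\ldots,x$ that are missing from $\kappa_d(u)$.
\end{proof}

\section{Polytopes with any number of vertices}

Our inductions pass from a polytope to one of its facets. They fail when all the facets are pyramids over products of width at least two, so we treat that situation first.

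\begin{proposition}\label{prop:special}
Let $P$ be a $d$-polytope with $n$ vertices and at least $d+3$ facets. Suppose that each facet has exactly $d+1$ facets of its own and has width at least two.
\begin{enumerate}[{\rm (i)}]
\item We have $\fb(P)\succeq\lambda_d(n-1)$.
\item If $3d-1\le n\le4d-4$ and some facet misses at most $d$ vertices, then $\fb(P)+x\succeq\lambda_d(n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\delta=0$ for (i) and $\delta=1$ for (ii). Let $h:=\lambda_d(n-1+\delta)$ have $c+1$ rows, so that $c=3$ if $\delta=1$. Fix a facet $F$ that misses $r$ vertices, with $r\le d$ if $\delta=1$. It is a $p$-fold pyramid over a product of width $a\ge2$. By \eqref{eq:product}, $\fb(F)$ is a sum of rows of starts $1,\ldots,a+1$, which end in degrees $1,p+1,\ldots,p+a$.

Some two of the $d+1$ facets adjacent to $F$, say $K_1$ and $K_2$, are not adjacent to each other. Otherwise these facets and $F$ would make up the whole dual graph, which is connected and $(d+1)$-regular. The face $G:=F\cap K_1\cap K_2$ has dimension $d-3$, because $a\ge2$. Hence $K_1\cap K_2=G$, and $P/G$ is a polygon with at least four sides. In particular, some facet $F'$ satisfies $F\cap F'=G$.

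\textbf{Suppose that $r\le c$.} Apply (P3) in $F'$. Each nonempty face $Q$ of $G$ has two lifts, and some face of dimension $\dim Q+2$ meets $F$ exactly in $Q$. Every other nonempty face of $F$ has a lift, and the faces disjoint from $F$ have count $\succeq r+(r-1)t$. Therefore
\[
\fb(P)+\delta x\succeq g:=x\fb(F)+(r+\delta)x+txf(G).
\]
By \eqref{eq:abel}, it suffices to show that $H_j(g)\ge H_j(h)$ for $j\in[1\ldots d-2]$. Let $\gamma\ge1$ be the coefficient of $x^{j-1}$ in $f(G)$. The summand $txf(G)$ adds $\gamma$ to $H_j$ and subtracts $\gamma$ from $L_j$. The rows of $x\fb(F)$ have starts $0,\ldots,a$, and none of them is full.

If at least $c+1$ of these rows are long, then $a\ge c$ and $p+c<j$. The face $G$ is an at most $p$-fold pyramid over a product of width at least $a-2$, so \eqref{eq:product} gives $\gamma\ge\min(c-1,s)$. Thus $H_j(g)\ge S_c+\min(c-1,s)\ge H_j(h)$.

Otherwise only the first $c$ rows can be long. Each of the first $c$ rows of $h$ contains the term $x$, as well as all the terms of the corresponding row of $x\fb(F)$, if that row exists. Thus $L_j(g)\le L_j(h)-c+r+\delta-\gamma\le L_j(h)$, as required.

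\textbf{Assume that $r\ge c+1$.} Let $K_i$ have $u_i$ vertices outside $F$, where $u_1\le u_2$. The ridge $F\cap K_i$ has width at least $a-1$. Applying \eqref{eq:product} to $K_i$, we find two possibilities for $Y_i:=f(K_i)-f(F\cap K_i)$:
\begin{itemize}
\item $Y_i$ is a row of start $1$ with $u_i\ge a$ terms; or
\item $K_i$ is a pyramid over $F\cap K_i$, so that $u_i=1$ and $Y_i=1+tf(F\cap K_i)$.
\end{itemize}
In the second case, $H_j(Y_i)$ is the coefficient of $x^j$ in $f(F\cap K_i)$, and $L_j(Y_i)\le0$. In either case, if $\fb(F)$ has $q'$ long rows, then \eqref{eq:product} gives
\begin{equation}\label{eq:Y}
H_j(Y_1)\ge\min(q'-1,s).
\end{equation}

There are $v:=r-u_1$ vertices outside $F\cup K_1$. Since $K_1\cap K_2\subseteq F$, we have $v\ge u_2\ge u_1$. Also $v\ge\min(a,c)$, because either $u_2\ge a$ or $u_1=1$. Proposition~\ref{prop:basic} gives
\[
\fb(P)\succeq g:=\fb(F)+Y_1+\kappa_d(v).
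\]
Suppose that $g$ has at least $q+1$ long rows, where $1\le q\le c$. We show that $H_j(g)\ge S_q+\min(q-1,s)$, according to the number of long rows in $Y_1+\kappa_d(v)$.
\begin{itemize}
\item If there are at least two, then the starts of the long rows of $g$ include $0,1,1$, and \eqref{eq:starts} applies.
\item If there is exactly one, then $q'\ge q$. Also $v\ge s+1$, since $v\ge u_1$. So $\fb(F)+\kappa_d(v)$ contributes at least $S_q$, and \eqref{eq:Y} supplies the rest.
\item If there is none, then $q'\ge q+1$, so $a\ge q$ and $v\ge q$. By \eqref{eq:starts} and \eqref{eq:Y}, we get $H_j(g)\ge S_q-1+v\ge S_q+q-1$.
\end{itemize}
Lemma~\ref{lem:compare} now gives (i). In (ii), we have $v\le d-1$ and $u_1\le d/2$, so only the first two rows of $\fb(F)$ can be full. Hence \eqref{eq:test} holds.
\end{proof}

\begin{theorem}\label{thm:lambda}
If $d\ge2$ and $P$ is a $d$-polytope with $n$ vertices and at least $d+3$ facets, then $\fb(P)\succeq\lambda_d(n-1)$.
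\end{theorem}

\begin{proof}
Equality holds for $d=2$, so let $d\ge3$. By Proposition~\ref{prop:special}(i), we may assume that some facet $F$ either has at least $d+2$ facets or has width at most one. Let $F$ miss $r$ vertices. Then $\fb(F)\succeq\lambda_{d-1}(n-1-r)$, by induction in the first case and by \eqref{eq:product} in the second.

Let $\lambda_d(n-1)$ have $c+1$ rows. If $r\le c$, use Lemma~\ref{lem:step}(ii) and Lemma~\ref{lem:arith}(i). If $r\ge c+1$, bound $f(P)-f(F)$ by Lemma~\ref{lem:onerow} when $r\in[3\ldots d]$ and by Proposition~\ref{prop:basic} otherwise. Then use Lemma~\ref{lem:arith}(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
(i) The staircase $\lambda_d(n-1)$ consists of full rows of starts $0,\ldots,a-1$, one more full row of start $1$, and $\ell$ terms of a row of start $a$. The coefficient of $t^k$ in $x^b+\dots+x^e$ is $\binom{b+1}{k+1}-\binom{e}{k+1}$. The bound now follows from Theorem~\ref{thm:lambda}, since $\lambda_d(r)$ increases with $r$.

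(ii) Put $m:=\ell+\binom{a+1}2$, so that $a<m\le d$. The $(m,d-m)$-triplex has a face $T(m-1)$ whose vertices are simple. Truncate an $(a-1)$-face of this simplex. By \eqref{eq:truncate}, the resulting polytope has $d+3$ facets and $d+m+a(d-a)=n$ vertices, and its number of $k$-faces is
\[
\binom d{k+1}+\sum_{i=0}^a\binom{d+1-i}{k+1}-\binom{d+1-m}{k+1}-\binom{a+1}{k+2}.
\]
If $k\ge d+1-a-\ell$, then $k\ge d+1-m$ and $k\ge1+\binom a2\ge a$. So the subtracted terms vanish, both here and in (i).
\end{proof}

\section{Proof of the main theorem}

By \eqref{eq:candidates}, Part (i) of Theorem~\ref{thm:main} asserts that $\fb(P)+x\succeq\lambda_d(n)$, and Part (ii) asserts that $\fb(P)\succeq\alpha_d(n-1)$. Claims~\ref{cl:meet} and~\ref{cl:dplus3} prove the first assertion, and Claim~\ref{cl:dplus4} proves the second. Throughout, $P$ is a $d$-polytope with $n$ vertices.

\subsection{Claim \ref{cl:meet}: Every two facets intersect}
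If some facet misses many vertices, Lemma~\ref{lem:meets} gives the bound directly. Otherwise the hypothesis passes to the large facets, and we use induction. The induction needs the extra value $n=3d-1$.

\begin{claim}\label{cl:meet}
Let $d\ge3$ and $3d-1\le n\le4d-4$. If $P$ has at least $d+3$ facets and every two of them intersect, then $\fb(P)+x\succeq\lambda_d(n)$.
\end{claim}

\begin{proof}
The last term of $\lambda_d(4d-4)$ is $x$. So for $n=4d-4$ the conclusion follows from Theorem~\ref{thm:lambda}, even without the intersection hypothesis. This covers $d=3$. We use induction on $d$ and assume that $d\ge4$ and $n\le4d-5$.

\textbf{Suppose that some facet misses $r\ge d+1$ vertices.} Then $r\le3d-5$. Proposition~\ref{prop:basic} and Lemma~\ref{lem:meets} give
\[
\fb(P)+x\succeq\kappa_{d-1}(n-1-r)+\kappa_d(r+1).
\]
By Lemma~\ref{lem:compare}, it suffices to show that $H_j\ge4s$ when the right-hand side has at least four long rows. If at least two of them belong to $\kappa_d(r+1)$, then the starts include $0,1,1$. Otherwise the second row of $\kappa_d(r+1)$ is short and has at least two terms, and so $H_j\ge(s+3)+s+(s-1)+(s-2)=4s$.

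\textbf{Assume that every facet misses at most $d$ vertices.} Each facet has at least $2d-1$ vertices, so none is a simplex or a triplex. By Proposition~\ref{prop:special}(ii), we may assume that some facet $F$ has at least $d+2$ facets. Let $F$ miss $r$ vertices. Theorem~\ref{thm:lambda} gives $\fb(F)\succeq\lambda_{d-1}(n-1-r)$.

If $r\le2$, then Lemma~\ref{lem:step}(ii) and Lemma~\ref{lem:arith}(i) give
\[
\fb(P)+x\succeq x\lambda_{d-1}(n-1-r)+(r+1)x\succeq\lambda_d(n).
\]

If $r\ge3$ and $n-r\le3d-5$, then Lemma~\ref{lem:onerow} gives
\[
\fb(P)\succeq\lambda_{d-1}(n-1-r)+\kappa_d(r-1)+x^{d-1}.
\]
Only two of these rows are full. If four are long, then their starts are $0,1,2,2$, and with the term $x^{d-1}$ we get $H_j=4s$. So \eqref{eq:test} holds.

We are left with $r\ge3$ and $3d-4\le n-r\le4d-8$. Here we have
\begin{equation}\label{eq:facet}
\fb(F)+x\succeq\lambda_{d-1}(n-r).
\end{equation}
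For $d=4$ this is the case noted at the start of the proof. For $d\ge5$, the polytope $F$ has more than $2d$ vertices, and each of its facets misses at most $d$ of them. So every two facets of $F$ intersect, and induction applies. If $r\ge4$, the claim now follows from \eqref{eq:facet}, Lemma~\ref{lem:onerow}, and Lemma~\ref{lem:arith}(iii).

Let $r=3$. Count the faces of $F$, one lift of each, the three vertices outside $F$, and two edges joining these vertices. This gives $xf(F)+3+2t$. If some vertex of $F$ has two neighbours outside $F$, then (P3) gives one more edge and one more $2$-face. If the three outside vertices are pairwise adjacent, then the same is true by (P4), for an order in which they are the three highest vertices. In both cases $f(P)\succeq xf(F)+1+x+x^2$. By \eqref{eq:facet} and Lemma~\ref{lem:arith}(i),
\[
\fb(P)+x\succeq x\bigl(\fb(F)+x\bigr)+3x\succeq\lambda_d(n).
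\]

Otherwise the outside vertices induce a path $v_1v_2v_3$, and each vertex of $F$ is adjacent to exactly one of them. For $i=1,3$, take a facet $F_i$ that contains $v_i$ and misses $v_2$. By (P1), $v_i$ is the only vertex of $F_i$ outside $F$, so all the other vertices of $F_i$ are adjacent to $v_i$. Then $F_1$ and $F_3$ are disjoint, contrary to the hypothesis.
\end{proof}

\subsection{Claim \ref{cl:dplus3}: Two disjoint facets among exactly $d+3$}
In this case we can compute $f(P)$.

\begin{claim}\label{cl:dplus3}
Let $3d\le n\le4d-4$. If $P$ has exactly $d+3$ facets, two of which are disjoint, then $\fb(P)+x\succeq\lambda_d(n)$.
\end{claim}

\begin{proof}
By Theorem~\ref{thm:lambda}, we may assume that $n\le4d-5$. Write $f(P)=\sum_{i=0}^dh_ix^{d-i}$. We shall verify the following.
\begin{enumerate}[(a)]
\item We have $h_0=h_d=1$ and $h_1=3$. For some $m\ge1$, we have $h_i\ge4$ when $2\le i\le m$, and $h_i\le3$ when $i>m$.
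\item Either $h_{d-1}\le2$, or $h_i=h_{d-i}$ for all $i$.
\end{enumerate}
These statements suffice. Indeed, $n\ge3d$ forces $m\ge2$. Symmetry would then give $m\ge d-2$ and $n\ge4d-4$, so $h_{d-1}\le2$. Hence $H_j(\fb(P))\ge4s$ if $s\le m$, and $L_j(\fb(P))\le3j-1$ if $s>m$. This is \eqref{eq:test}.

Let $F$ and $F'$ be the disjoint facets. The corresponding vertices of the dual polytope share no facet, so the open segment between them lies in its interior.

\textbf{Suppose that the other $d+1$ dual vertices lie in a hyperplane.} The two vertices are not adjacent, so by (P1) and (P3) they lie strictly on opposite sides of it. Hence the dual is a bipyramid, and $P$ is a prism over a $(d-1)$-polytope $B$ with $d+1$ facets. Thus $f(P)=(1+x)f(B)$. By \eqref{eq:product}, the coefficients of $f(B)$ are, from the top, a $1$, then a block of numbers at least $2$ that begins and ends with $2$, and then $p+1$ ones. The sequence is symmetric if $p=0$. This gives (a) and (b).

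\textbf{Assume that the other $d+1$ dual vertices span a simplex.} Dualise about an interior point of this simplex. We may then write $P=\Delta\cap\{\mu\ge0\}\cap\{\mu'\ge0\}$, where $\Delta$ is a $d$-simplex and the affine functions $\mu$ and $\mu'$ vanish on $F$ and $F'$, respectively.

No point $y\in\Delta$ has both $\mu(y)\le0$ and $\mu'(y)\le0$. Otherwise a segment from $F$ to $y$ would contain a point $y'$ with $\mu'(y')=0$ and $\mu(y')\le0$, and a segment from $F'$ to $y'$ would then meet $F\cap F'$. It follows that $F=\Delta\cap\{\mu=0\}$, and likewise for $F'$. It also follows that the faces of $P$ lying in neither $F$ nor $F'$ correspond, with the same dimensions, to the faces of $\Delta$ lying in neither $\{\mu\le0\}$ nor $\{\mu'\le0\}$.

Let $\mu$ be negative, zero, and positive at $a$, $p$, and $b$ vertices of $\Delta$, and define $a',p',b'$ in the same way for $\mu'$. Since all $d+3$ inequalities define facets, we have $a,a'\ge1$ and $b,b'\ge2$. Also $a'\le b$ and $a\le b'$. The facet $F$ is a $p$-fold pyramid over $T(a-1)\times T(b-1)$. Hence $f(P)=\ang{d+1}+\Phi+\Phi'$, where
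\[
\Phi:=f(F)-\ang{a+p}=x^{p+1}\ang a\ang{b-1}
\]
and $\Phi'$ is defined likewise. From degree $d-1$ down to degree $p+1$, the coefficients of $\Phi$ rise in unit steps from $1$ to $\min(a,b-1)$, possibly stay there, and fall back to $1$.

If $p=p'=0$, then $(h_i)$ is symmetric, and otherwise $h_{d-1}\le2$. This is (b). For (a), suppose that $h_i\le3<h_{i+1}$ for some $i\ge2$. One of the two polynomials, say $\Phi'$, is still rising there, so its coefficients of $x^{d-i}$ and $x^{d-i-1}$ are $i$ and $i+1$. This forces $i=2$, $a'\ge3$, and $\Phi=x^{d-1}$. But then $b=2<a'$, a contradiction.
\end{proof}

\subsection{Claim \ref{cl:dplus4}: Two disjoint facets among at least $d+4$}

\begin{claim}\label{cl:dplus4}
Let $3d\le n\le4d-4$. If $P$ has at least $d+4$ facets, two of which are disjoint, then $\fb(P)\succeq\alpha_d(n-1)$.
\end{claim}

\begin{proof}
One of the two disjoint facets misses $r\ge n/2$ vertices, and so $d+2\le r\le3d-4$. Take its vertex set as one class and all other vertices as singletons. At least $d+3$ facets are mixed. Proposition~\ref{prop:basic} and Lemma~\ref{lem:morerows} give
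\[
\fb(P)\succeq\kappa_{d-1}(n-1-r)+\kappa_d(r-1)+x^{d-1}.
\]
Since $n-r\le2d-2$, the first staircase has at most two rows, and the second has at most three. If four rows are long, then the starts of the long rows include $0,1,1,2$. With the term $x^{d-1}$, we get $H_j\ge4s+1$. This is the contribution of long rows of starts $0,1,1,1$, so Lemma~\ref{lem:compare} applies.
\end{proof}

The three claims prove Theorem~\ref{thm:main}.

\section{Combinatorial inequalities and proofs}

\begin{lemma}\label{lem:arith}
Let $d\ge2$, $r\ge1$, and $0\le u\le r$. In each part, let the staircase on the right have $c+1$ rows.
\begin{enumerate}[{\rm (i)}]
\item If $u\le c$, then $x\kappa_{d-1}(r-u)+ux\succeq\kappa_d(r)$. For $d\ge3$, the same holds with $\lambda$ in place of $\kappa$.
\item If $u\ge c+1$, then $\kappa_d(u)+\kappa_{d-1}(r-u)\succeq\kappa_d(r)$.
\item Let $d\ge3$, $c\ge1$, $u\ge c+1$, and $r-u\ge d-1$. Put $g:=\kappa_d(u-1)+x^{d-1}$ if $u\in[3\ldots d]$, and $g:=\kappa_d(u)$ otherwise. Then $g+\lambda_{d-1}(r-u)\succeq\lambda_d(r)$.
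\end{enumerate}
\end{lemma}

\begin{proof}
(i) At least $c$ terms on the right equal $x$, so at most $r-u$ have degree at least two. Divided by $x$, the latter terms form an initial segment of the list for $d-1$. Hence they all occur on the left. Both sides have $r$ terms, and every remaining term on the left is $\succeq x$.

(ii) We use Lemma~\ref{lem:compare}, so suppose that at least $q+1$ rows on the left are long. If $\kappa_d(u)$ has a long row, then some $q+1$ long rows have starts at most $0,1,\ldots,q$, and $H_j\ge S_q$. If not, then \eqref{eq:starts} gives $H_j\ge u+S_q-1-q\ge S_q$.

(iii) Again suppose that at least $q+1$ rows are long, where $1\le q\le c$. We must show that $H_j$ is at least the last line of \eqref{eq:starts}. The rows of $\lambda_{d-1}(r-u)$ have starts $1,2,2,3,\ldots$, and the first is long.

If $g$ has at least two long rows, then the starts include $0,1,1$, and we are done. If $g$ has exactly one, then the starts begin $0,1,2,2,3,\ldots$. This is enough when $q=1$, and it falls short by one when $q\ge2$. In the latter case $u\ge3$, so $g$ has a term $x^{d-1}$ outside its long row, which makes up the difference. If $g$ has no long row, then each of the $q+1$ starts is larger by one than required. This loses at most $q+1$, while $g$ contributes $u\ge q+1$.
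\end{proof}

\end{document}
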